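\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A Harris--Kesten theorem for confetti percolation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that planar confetti percolation has an unbounded black component if and only if $p>1/2$, for random leaves whose law need not have any symmetry. Besides mild regularity of the boundary, it suffices that the diameter $D$ of a leaf satisfies $\E D^2(\log_+D)^\gamma<\infty$ for some $\gamma>1/2$. This is optimal up to the logarithmic factor: any moment condition weaker than $\E D^2<\infty$ allows $p_c=1$. When black and white leaves have different laws, we show that the thresholds of the two colors coincide. The main tool is a deformation of the Poisson process that preserves connectivity and whose cost is bounded by the derivative in $p$.
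\end{abstract}

\section{Introduction}
In confetti percolation, leaves fall on the plane according to a space-time Poisson process. Each leaf is black with probability $p$ and white otherwise, and each point takes the color of the first leaf covering it. Benjamini and Schramm~\cite[Problem 5]{BS} asked whether $p_c=1/2$ for disks. Hirsch~\cite{Hirsch} proved this for squares and M\"uller~\cite{Muller} for disks. Ahlberg, Tassion and Teixeira~\cite[Section 8.2]{ATT} treated disks of random radius, and Ghosh and Roy~\cite{GR} squares of bounded random size. Last, Peccati and Yogeshwaran~\cite{LPY} obtained $p_c=1/2$ for bounded random leaves whose law is invariant under quarter turns and coordinate reflections. Their subcritical decay theorem needs no symmetry, and neither does the non-coexistence theorem of Glazman, Harel and Zelesko~\cite{GHZ}, so for bounded leaves symmetry is not a serious obstacle. For heavy-tailed leaves it is one, because the known route passes through RSW estimates such as those of~\cite{ATT,KT}, which assume the symmetries of $\Z^2$.

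In this paper we remove symmetry and boundedness together. The leaves may be arbitrary random convex bodies, polygons or piecewise $C^1$ regions; the exact class is given in Section~\ref{defSec}. We assume that their diameter $D$ satisfies
\begin{equation}\label{moment}
\sum_{j\ge0}\big(4^j\,\P(D>2^j)\big)^\alpha<\infty\qquad\text{for some }\alpha\in(0,2/3).
\end{equation}
With $\alpha=1$ this would be $\E D^2<\infty$. By H\"older's inequality, \eqref{moment} holds whenever $\E D^2(\log_+D)^\gamma<\infty$ for some $\gamma>1/2$. Our main result, Theorem~\ref{mainThm}, states that under~\eqref{moment}
\[
\theta(p)>0\quad\text{if and only if}\quad p>1/2 .
\]
Theorem~\ref{twoThm} shows that there is no intermediate phase even when the two colors have different leaf laws. Proposition~\ref{exProp} shows that no moment condition weaker than the second suffices. The logarithmic gap between~\eqref{moment} and $\E D^2<\infty$ remains open; see Remark~\ref{gapRem}.

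Without symmetry, the scenario to be excluded is that both colors form long parallel strands for a whole interval of values of $p$. We exclude it by bending the strands. Each leaf is translated at a speed given by a first-passage distance. The distance is chosen so that leaves on the verge of changing the connectivity move together, so the motion preserves black paths. Its Jacobian is controlled by Russo's formula, and hence a small increase of $p$ pays for a macroscopic displacement. Moving particles according to such distances is reminiscent of Richthammer's Mermin--Wagner argument~\cite{Ri}. The conclusion is an analog of the strict monotonicity of the edge speed in oriented percolation~\cite{Du}.

Section~\ref{defSec} fixes the notation. In Section~\ref{critSec} we prove $\theta(1/2)=0$, using ideas from~\cite{GHZ} and~\cite{BK}. Section~\ref{rswSec} derives an RSW-type estimate from the deformation. In Section~\ref{upperSec} we combine it with the OSSS inequality and a renormalization to obtain the theorems. The deformation itself is constructed in Section~\ref{flowSec}.

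\section{Notation and basic definitions}\label{defSec}
We write $B_r(x)$ for the closed disk, $\Ann_r(x)=\{y:r\le|y-x|\le4r\}$ and $e_2=(0,1)$.

Let $A\subset\R^2$ be closed and $x\in\partial A$. A vector $e$ is \emph{inward} at $x$ if there is $\eps>0$ such that $y+te'\in A$ for all $y\in A\cap B_\eps(x)$, $e'\in B_\eps(e)$ and $t\in[0,\eps]$. The inward vectors form an open convex cone $K(A,x)$, possibly empty, which does not contain $0$. If $e$ is inward at $x$, it is inward at all nearby boundary points. Moreover, for $e'$ near $e$ and small $t>0$, the point $x+te'$ is interior to $A$ and $x-te'\notin A$.

A \emph{leaf} is a compact set $A$ containing the origin $o$ such that
\begin{itemize}
\item $A$ is the closure of its interior, and $\partial A$ is a finite union of disjoint rectifiable Jordan curves;
\item for almost every $x\in\partial A$ with respect to length, $K(A,x)$ is an open half-plane.
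\end{itemize}
Convex bodies and regions bounded by finitely many disjoint piecewise $C^1$ Jordan curves qualify. Leaves need not be connected.

Let $\Q_+,\Q_-$ be two laws on leaves. Except in Proposition~\ref{exProp}, both satisfy~\eqref{moment}, and we fix a common $\alpha$. Put $\Lambda_\sigma=dz\otimes dt\otimes\Q_\sigma\otimes\delta_\sigma$ and $\Lambda=\Lambda_++\Lambda_-$, where $z\in\R^2$ and $t\ge0$. Under $\P_p$, let $X$ be a Poisson process of intensity $p\Lambda_++(1-p)\Lambda_-$. A point $(z,t,A,\sigma)$ represents the leaf $z+A$ with \emph{position} $z$, arrival time $t$ and color $\sigma$, where $+$ is black. Each point of the plane gets the color of the first leaf containing it. Black paths, circuits and components are taken in the interior of the black set, and likewise for white. Let $\theta(p)$ be the probability that $o$ lies in an unbounded black component, and $p_c=\inf\{p:\theta(p)>0\}$. The usual model is the case $\Q_+=\Q_-$.

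We also use \emph{truncated models} $\P_p^{T,+}$ and $\P_p^{T,-}$. In these, leaves arriving after time $T$ are discarded, and uncovered points receive the background color $+$ or $-$, respectively. Since $\E D^2<\infty$, finitely many leaves meet a bounded set by time $T$.

There are $\rho,R>0$ and squares $S_\pm$ of side $3\rho$, with centers $c_\pm$, such that $\Q_\sigma(A\supset S_\sigma,\,D\le R)>0$ for both colors. Partition the plane into squares of side $\rho$, called \emph{tiles}. For a tile $q$ put
\[
G_\sigma(q)=\{(z,A):\ A\supset S_\sigma,\ D(A)\le R,\ z+c_\sigma\in q\}.
\]
For fixed $\sigma$ these sets are disjoint, and their $dz\otimes\Q_\sigma$-measure is at least some $m_0>0$. A leaf from $G_\sigma(q)$ contains $q$ in its interior. In particular, every bounded set is covered in finite time.

A \emph{contact} of two or more leaves is a common boundary point. A contact $x$ of two leaves with inward cones $K_1,K_2$ at $x$ is \emph{transversal} if $K_1\cap K_2$ and $K_1\cap(-K_2)$ are both non-empty.

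\begin{lemma}\label{nullLem}
Let $A_1,A_2,A_3$ be leaves. The following sets are closed and Lebesgue-null:
\begin{enumerate}
\item the set of $(z_1,z_2)$ such that $z_1+A_1$ and $z_2+A_2$ have a contact that is not transversal or lies on the vertical axis;
\item the set of $(z_1,z_2,z_3)$ such that the three leaves $z_i+A_i$ have a common contact.
\end{enumerate}
A transversal contact is isolated, and the two boundaries cross there.
\end{lemma}
\begin{proof}
Closedness follows from compactness and the openness of inwardness. Let $\gamma_i$ be a boundary curve of $A_i$, parametrized by length. Triple contacts form a Lipschitz image of a subset of $\R^5$ in $\R^6$. Contacts on the axis form a Lipschitz image of a subset of $\R^3$ in $\R^4$. Both are null.

For almost every $s$, the cone at $\gamma_i(s)$ is a half-plane. It is bounded by the line through $\gamma_i'(s)$, since neither of $\pm\gamma_i'(s)$ can be inward. Thus, outside a null set of $(s_1,s_2)$, a non-transversal contact forces the Jacobian of $\gamma_1(s_1)-\gamma_2(s_2)$ to vanish. By the area formula, the corresponding values of $z_2-z_1$ form a null set.

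Finally, take $e\in K_1\cap K_2$ and $e'\in K_1\cap(-K_2)$ as coordinate vectors at a transversal contact. Near the contact, and apart from the contact itself, the first leaf has the closed first quadrant in its interior and avoids the closed third quadrant. The second leaf does the same with the fourth and second quadrants. This gives the last claim.
\end{proof}

Consequently, in all our models the boundary of the black set is almost surely a locally finite union of disjoint simple curves, closed or doubly infinite, with black on one side and white on the other. We call them \emph{interfaces}. Almost surely they meet a given circle or polygon in finitely many crossings and avoid a given point. The usual planar duality therefore holds almost surely. Two given boundary arcs of a rectangle are joined by a black path if and only if the two complementary arcs are not joined by a white path. An annulus contains a black circuit around its hole if and only if no white path crosses it.

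A function of the coloring is \emph{increasing} if it increases with the black set. Put $\nabla_xf=f(X\cup\{x\})-f(X)$. We use the following standard facts about Poisson processes~\cite{LP}: the Mecke formula, mixing under translations, Harris's inequality for increasing events, and the Poincar\'e inequality $\Var f\le\int\E|\nabla_xf|^2\lambda(dx)$, where $\lambda$ is the intensity. We also use Russo's formula: in a truncated model,
\begin{equation}\label{russo}
\frac{d}{dp}\E_pf=\int_{t\le T}\E_p|\nabla_xf|\,\Lambda(dx)
\end{equation}
for bounded increasing functions $f$ of the coloring in a bounded set.

\section{$\theta(1/2)=0$}\label{critSec}
\subsection{Paths among obstacles}
Here and in Section~\ref{flowSec} we need to know that large leaves and other rare defects do not create macroscopic shortcuts. This is a greedy path estimate in the tradition of Martin~\cite{Ma} and Gou\'er\'e and Marchand~\cite{GM}, whose condition corresponds to $\alpha=1/2$. For independent weights, the exact criterion for linear growth was recently found by Baslingker, Spivak and Vir\'ag~\cite{BSV}. We prove the version we need.

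A \emph{marking} is a family of random sets $M_j\subset2^j\Z^2$, $j\ge0$, such that for each $j$ the events $\{v\in M_j\}$ are independent as $v$ ranges over any coset of $10\cdot2^j\Z^2$. Different $j$ may be dependent. Put $\eps_j=\sup_v\P(v\in M_j)$. The disks $B_{3\cdot2^j}(v)$ with $v\in M_j$ are the \emph{obstacles}. The \emph{square of} $v\in2^j\Z^2$ is $v+[-2^{j-1},2^{j-1})^2$.

\begin{lemma}\label{obsLem}
For every $\eps>0$ there is $\eta\in(0,1)$ with the following property. If $\sum_j\eps_j^\alpha\le\eta$, $L\ge1$ and $x\in\R^2$, then with probability at least $1-\eps$ every rectifiable path from $B_{L/4}(x)$ to $\partial B_{L/2}(x)$ has length greater than $L/8$ outside the obstacles.
\end{lemma}
\begin{proof}
Constants $C$ depend only on $\alpha$. Choose $k$ with $L\le2^k<2L$, and let $J\ge3$ be an integer. Outside an event of probability at most $C4^J\eta$, no $M_j$ with $j>k-J$ has a point within distance $(2^J+3)2^j$ of $x$. Assume this, and suppose that some path violates the conclusion.

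Whenever the path meets an obstacle, jump to its last visit to that obstacle. This gives a chain of distinct obstacles leading from $B_{L/4}(x)$ to $\partial B_{L/2}(x)$, with gaps of total length at most $L/8$. Their diameters add up to at least $L/8$. Stop the chain as soon as this sum is reached. The polygon from $x$ through the centers then has length at most $L/2+3\cdot2^{k-J}\le2^k$. Hence some $1$-Lipschitz curve $\gamma:[0,2^k]\to\R^2$ with $\gamma(0)=x$ satisfies
\begin{equation}\label{greedy}
\sum_{j\le k-J}2^j\,\#(M_j\cap\gamma)\ge2^k/96 .
\end{equation}

Let $\ell_i$ be the length of the polygon through $\gamma(0),\gamma(2^i),\gamma(2\cdot2^i),\dots,\gamma(2^k)$. Then $2^k\ge\ell_0\ge\dots\ge\ell_k$. Fix $a\in(\alpha,2/3)$ and put $\beta=1-3a/2>0$. For $j\le k-J$ with $\eps_j>0$ set
\[
n_j=\min\{k-j,\lfloor a\log_2(1/\eps_j)\rfloor\},\qquad r=2^j,\qquad m=2^{n_j},\qquad N=2^k/(mr).
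\]
For small $\eta$ we have $n_j\ge1$. Cut $[0,2^k]$ into $N$ intervals of length $mr$. On the $i$th interval, let $rb_i$ be the amount by which the polygon of time step $r$ is longer than the chord. Then $0\le b_i\le m$ and $r\sum_ib_i=\ell_j-\ell_{j+n_j}$.

This piece of the polygon lies in an ellipse whose foci are the ends of the chord and whose minor semi-axis is at most $r\sqrt{mb_i}$. Round the ends of the chord to $r\Z^2$. The $i$th piece of $\gamma$ then lies in the tube of radius $r(2+\sqrt{m\lceil b_i\rceil})$ around the rounded chord. Let $S$ be the set of points of $r\Z^2$ in the union of these tubes. Since $\eps_jm^{3/2}\le\eps_j^\beta$,
\[
\eps_j\#S\le C\eps_j\sum_im^{3/2}(1+b_i)\le C\eps_j^\beta\Big(N+\sum_ib_i\Big).
\]
As $\gamma$ varies, at most $(Cm^3)^N$ sets $S$ arise. For each of them, H\"older's inequality over the $100$ cosets gives $\E\exp(\#(M_j\cap S)/100)\le\exp(2\eps_j\#S/100)$. By a union bound,
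\[
Y_j=\max_S\big(\#(M_j\cap S)-2\eps_j\#S-100N\log(Cm^3)\big)_+
\]
satisfies $\P(Y_j>t)\le e^{-t/100}$, so $\E Y_j\le100$. For all $\gamma$ simultaneously,
\begin{equation}\label{three}
2^j\#(M_j\cap\gamma)\le2^jY_j+C2^kn_j2^{-n_j}+C\eps_j^\beta(\ell_j-\ell_{j+n_j}).
\end{equation}

We sum~\eqref{three} over $j\le k-J$. The first terms have total mean at most $200\cdot2^{k-J}$. For the second terms, $\sum_jn_j2^{-n_j}\le\sum_{n\ge J}n2^{-n}+C\eta$. In the third terms, the increment $\ell_i-\ell_{i+1}$ appears only for $j\le i<j+n_j$. For such $j$ we have $\eps_j\le\min\{\eta,2^{j-i}\}$, so the total coefficient of this increment is at most $C\eta^{\beta/2}$. The third terms therefore add up to at most $C\eta^{\beta/2}2^k$. Choosing first $J$ large and then $\eta$ small, Markov's inequality makes~\eqref{greedy} as unlikely as we wish.
\end{proof}

Given $T$ and $j_1$, \emph{marking the large leaves} means the following. For $j>j_1$, put $v\in M_j$ if the square of $v$ contains the position of a leaf that arrives by time $T$ and has diameter in $(2^{j-1},2^j]$. Such a leaf lies inside the obstacle of $v$. By~\eqref{moment}, $\sum_{j>j_1}\eps_j^\alpha\to0$ as $j_1\to\infty$, uniformly in $p$.

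\subsection{Counting unbounded interfaces}
The first step below is the arc-splitting argument of~\cite{GHZ}. The second is a planar form of the Burton--Keane argument~\cite{BK}.

\begin{proposition}\label{critProp}
If $\Q_+=\Q_-$, then $\theta(1/2)=0$.
\end{proposition}
\begin{proof}
Suppose not. By ergodicity, at $p=1/2$ there is almost surely a black path to infinity.

\emph{Step 1: six arms.} For a closed arc $J$ of $\partial B_n(o)$, let $\phi(J)$ be the probability that no black path goes from $J$ to infinity without entering the open disk. Take $n$ so large that $\phi(\partial B_n(o))<7^{-6}$. Since a given point almost surely lies on no interface, $\phi(J)$ is continuous in the endpoints of $J$. It is at least $1/2$ when $J$ is a point. By Harris's inequality, $\phi(J\cup J')\ge\phi(J)\phi(J')$. We can thus cut off five consecutive arcs with $\phi=1/7$, and the remaining arc has $\phi<1/7$. The two colors have the same law. Hence, with probability at least $1/7$, six paths of alternating colors go from the circle to infinity outside the open disk.

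\emph{Step 2: many interfaces.} For small $\tau$, with positive probability the six arms exist and no leaf meets $B_{n+1}(o)$ before time $\tau$. For each tile $q$ meeting this disk, add an independent random black leaf from $G_+(q)$ at a uniform time in $[0,\tau]$. The law of the new process is absolutely continuous with respect to $\P_{1/2}$. On the above event the disk becomes black, while the black arms and the tails of the white arms persist. The complement of the black component of $o$ then has at least three unbounded components. Each of them is bounded by its own unbounded interface.

Call $z$ a \emph{branch point} if three paths in $B_N(z)$, black except at their final points, join $z$ to three different unbounded interfaces. For some $N$, the origin is a branch point with positive probability. Let $t_L$ be the number of branch points $z\in3N\Z^2$ with $B_N(z)\subset B_{L/4}(o)$. Let $m_L$ be the number of unbounded interfaces meeting $B_{L/4}(o)$. Joining each such branch point to its three interfaces gives a simple planar bipartite graph. Euler's formula yields $3t_L\le2(t_L+m_L)$, that is, $m_L\ge t_L/2$. By the ergodic theorem, there is $c>0$ with $\P(m_L\ge cL^2)\to1$.

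\emph{Step 3: few interfaces.} We build a marking. Fix $j_0\ge0$ with $2^{j_0}\ge R$. Put $v\in M_{j_0}$ if its square is not covered by the interiors of the leaves of diameter at most $R$ that arrive by time $T$. Mark the large leaves, for some $j_1>j_0$. Finally, put $v\in M_{j_1}$ if the leaves of diameter at most $2^{j_1}$ that arrive by time $T$ with position in the square of $v$ have total perimeter above $P$. The other $M_j$ are empty. Choosing $T$, $j_1$ and $P$ large, in this order, makes Lemma~\ref{obsLem} applicable with $\eps=1/2$.

An interface point outside the obstacles lies on the boundary of a leaf that arrives by time $T$. That leaf has diameter at most $2^{j_1}$, and its position lies in the square of an unmarked $v\in2^{j_1}\Z^2$. So the interfaces have total length at most $CL^2$ in $B_{L/2}(o)$ outside the obstacles. With probability at least $1/2$, each of the $m_L$ interfaces contributes at least $L/8$ to this length. Then $m_L\le8CL$, which contradicts Step 2.
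\end{proof}

\section{An RSW-type theorem without symmetry}\label{rswSec}
\subsection{Statement of the result}
In this section $T$ is fixed. Circuits in an annulus are always required to surround its hole.

\begin{proposition}\label{rswProp}
Let $0<p<p'<1$. There is $c>0$ such that for every sufficiently large $L$,
\[
\P_{p'}^{T,-}\big(\Ann_L(o)\text{ contains a black circuit}\big)\ge c
\quad\text{or}\quad
\P_{p}^{T,-}\big(\Ann_L(o)\text{ contains a white circuit}\big)\ge c .
\]
\end{proposition}

Consider the rectangle $\mathcal R=[-L,0]\times[-30L,30L]$ and put
\[
H=\sup\big\{y:\ \text{a black path in $\mathcal R$ joins }\{-L\}\times[-30L,0]\text{ to }(0,y)\big\},
\]
with $\sup\emptyset=-30L$. This is an increasing function. Our substitute for symmetry is the following lemma, proved in Section~\ref{flowSec}. It says that for most $p$, the height $H$ is unlikely to fall in a given short window.

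\begin{lemma}\label{keyLem}
Fix $T$ and a background color $\sigma$. For every $\eps>0$ there is $w\in(0,1/10)$ such that for all sufficiently large $L$ and all $|a|\le20L$,
\[
\int_0^1\P_p^{T,\sigma}\big(|H-a|<wL\big)\,dp\le\eps .
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{rswProp}}
We drop the superscripts $T,-$. Consider vertical crossings of $[-L,0]\times[0,10L]$. Let $\kappa$ be the larger of the probability of a black one under $\P_{p'}$ and that of a white one under $\P_p$. We first show that $\kappa$ is bounded away from $0$ for large $L$. We may assume $\kappa\le1/500$.

Let $V$ be the event that some black or white path in $\mathcal R$ has vertical extent at least $11L$. Such a path crosses one of $51$ translates of the above rectangle. So $\P_q(V)\le102\kappa\le1/4$ for all $q\in[p,p']$.

Fix $|y|\le12L$. If $H<y$, duality gives a white path in $\mathcal R$ that starts on the top side or the upper half of the left side, and ends on the bottom side or on $\{0\}\times[-30L,y]$. Outside $V$ it cannot start on the top or end on the bottom. Thus, almost surely,
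\begin{equation}\label{dual}
\text{on }\{H<y\}\setminus V,\text{ a white path in $\mathcal R$ joins }\{-L\}\times[0,30L]\text{ to }\{0\}\times[-30L,y].
\end{equation}
Taking $y=-11L$ shows that $H\ge-11L$ outside $V$, and clearly $H\le11L$ there. Let $H'$ be defined like $H$, but with white paths. It has the same properties with the colors exchanged.

Let $a$ and $a'$ be medians of $H$ and $H'$ at the parameter $q_0=(p+p')/2$. Both lie in $[-11L,11L]$. Suppose that $a\ge a'$. The other case follows by exchanging the colors and the roles of $p$ and $p'$.

Apply Lemma~\ref{keyLem} with $\eps=(p'-p)/10$ and put $s=wL/3$. There is $q\in[q_0,p']$ with $\P_q(|H-a|<3s)\le1/4$. By monotonicity,
\[
\P_{p'}(H\ge a+3s)\ge\P_q(H\ge a)-\tfrac14\ge\tfrac14,\qquad\P_{p'}(H'<a+s)\ge\tfrac12 .
\]
Define two events, both concerning black paths in the strip $[-L,0]\times\R$:
\begin{align*}
E_y^\uparrow&=\big\{\text{a path joins }\{-L\}\times(-\infty,y]\text{ to }\{0\}\times[y+a+2s,\infty)\big\},\\
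E_y^\downarrow&=\big\{\text{a path joins }\{-L\}\times[y,\infty)\text{ to }\{0\}\times(-\infty,y+a+s]\big\}.
\end{align*}
By translation invariance and~\eqref{dual} for $H'$, both have $\P_{p'}$-probability at least $1/4$. A path realizing $E^\uparrow_y$ meets every path realizing $E_y^\downarrow$ or $E_{y+s}^\downarrow$, because their endpoints come in opposite orders on the two sides of the strip. Let $n=\lceil30/w\rceil$. If $E^\uparrow_{is}$ and $E^\downarrow_{is}$ occur for all $0\le i\le n$, then $[-L,0]\times[0,10L]$ has a black vertical crossing. Harris's inequality gives $\kappa\ge4^{-2(n+1)}$, as claimed.

Our assumptions are preserved when both leaf laws are rotated. So the bound also applies, with other constants, to rectangles rotated by $\pi/3$ and $2\pi/3$. For each large $L$, the same color satisfies the bound in two of the three directions. Let $\nu_1,\nu_2$ be the unit normals of these directions. The parallelogram $\{x:|\langle x,\nu_i\rangle|\le2L,\ i=1,2\}$ lies in $B_{4L}(o)$. Hence lengthwise crossings of the four rectangles
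\[
\{x:\ L\le\pm\langle x,\nu_i\rangle\le2L,\ |\langle x,\nu_i^\perp\rangle|\le5L\},\qquad i=1,2,
\]
contain a circuit in $\Ann_L(o)$. Harris's inequality completes the proof.\qed

\section{$p_c\le1/2$}\label{upperSec}
We first show that the background color can be changed at the price of a small change of $p$. The proof is a comparison of pivotal probabilities in the style of Aizenman and Grimmett~\cite{AG}.

\begin{lemma}\label{timeLem}
Let $0<p<p'<1$. There is $T$ such that $\P_p^{T,+}(E)\le\P_{p'}^{T,-}(E)$ for every increasing event $E$ determined by the coloring of a bounded set.
\end{lemma}
\begin{proof}
Color the background of each tile black with probability $s$, independently. Let $F(u,s)$ be the resulting probability of $E$ at parameter $u\in[p,p']$. Then $\partial_sF$ is the expected number of tiles whose background color is pivotal. Below, $C$ does not depend on $T$, $u$, $s$ or $E$.

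Let $N(q)$ be the union of the tiles within distance $R$ of the tile $q$. Let $\Pi_q$ be the event that $E$ holds when $N(q)$ is inserted as a black leaf at time $1$, and fails when it is inserted as a white leaf at time $1$. If $q$ is pivotal, then $\Pi_q$ occurs, and for both $\sigma$ no leaf of color $\sigma$ from $G_\sigma(q)$ arrives during $(1,T]$. Such leaves are hidden by the inserted set, so they are independent of $\Pi_q$. Therefore
\[
\partial_sF\le e^{-m_0(T-1)}\sum_q\P(\Pi_q).
\]

For a tile $q'\subset N(q)$, call the set of leaves of color $\sigma$ in $G_\sigma(q')$ with arrival time in $[0,1]$ a \emph{slot}. Obtain $X^\sigma$ from $X$ by putting one random leaf, with law proportional to $\Lambda$, into each empty slot of color $\sigma$. In $X^\sigma$, leaves of color $\sigma$ cover $N(q)$ by time $1$. So, with $f=1_E$,
\[
1_{\Pi_q}\le\big(f(X^+)-f(X)\big)+\big(f(X)-f(X^-)\big).
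\]
Fill the slots one at a time. Filling a slot of Poisson mean $\lambda$ if it is empty multiplies the density of the law by at most $1+1/\lambda$. So all intermediate configurations have density at most $C$ with respect to the law of $X$. It follows that $\P(\Pi_q)\le C\int\E|\nabla_xf|\,\Lambda(dx)$, where the integral is over the slots belonging to $N(q)$. Each slot is used for boundedly many $q$, so~\eqref{russo} gives $\partial_sF\le Ce^{-m_0T}\partial_uF$. If $Ce^{-m_0T}\le p'-p$, then $F$ is non-decreasing along the segment from $(p,1)$ to $(p',0)$.
\end{proof}

We say that black \emph{dominates} if almost surely there is an unbounded black component and every bounded set is surrounded by a black circuit. The unbounded black component is then unique, and all white components are bounded. The next lemma follows Gou\'er\'e~\cite{Go} and Ahlberg, Tassion and Teixeira~\cite{ATT2}.

\begin{lemma}\label{finLem}
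There is an absolute constant $\eps_0>0$ with the following property. In a truncated model, let $\pi(L)$ be the probability that a white path crosses $\Ann_L(o)$ after all leaves of diameter above $L$ are discarded. If, for some $L$,
\[
\pi(L)\le\eps_0\qquad\text{and}\qquad(1-p)T\int_{D>L}D^2\,d\Q_-\le\eps_0,
\]
then black dominates.
\end{lemma}
\begin{proof}
Put $L_k=100^kL$, $\pi_k=\pi(L_k)$ and $a_k=(1-p)T\int_{L_k<D\le L_{k+1}}D^2\,d\Q_-$. A path crossing $\Ann_{L_{k+1}}(o)$ also crosses $\Ann_{L_k}(x)$ and $\Ann_{L_k}(x')$ for some $x,x'\in L_k\Z^2$ within distance $L_k$ of the circles of radii $2L_{k+1}$ and $3L_{k+1}$. No leaf of diameter at most $L_k$ meets both of these annuli. Discarding black leaves only helps white paths. A white leaf with diameter in $(L_k,L_{k+1}]$ meets $B_{4L_{k+1}}(o)$ with probability $O(a_k)$. Hence, for an absolute constant $C_1\ge1$,
\begin{equation}\label{rec}
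\pi_{k+1}\le C_1\pi_k^2+C_1a_k .
\end{equation}
Take $\eps_0=1/(4C_1^2)$. By induction, $\pi_k\le1/(2C_1)$ and $\pi_{k+1}\le\pi_k/2+C_1a_k$. Thus $\sum_k\pi_k<\infty$.

A white leaf with $D>L_k$ that meets $B_{21L_{k+1}}(o)$ has position $|z|\le2101D$. Since $\E D^2<\infty$, only finitely many leaves satisfy this inequality. So, almost surely, no such leaf exists when $k$ is large. By the Borel--Cantelli lemma, for large $k$ no white path starting in $B_{20L_{k+1}}(o)$ gets to distance $5L_k$ from its starting point. Therefore every white path starting at a sufficiently distant point $x$ stays in $B_{|x|/2}(x)$.

In particular, large annuli $\Ann_n(o)$ have no white crossing, and some disk is surrounded by no white circuit. By duality, large annuli contain black circuits, and this disk is joined by black paths to arbitrarily distant points. Only finitely many black components meet the disk, so one of them is unbounded.
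\end{proof}

Next we use the OSSS inequality~\cite{OSSS}, for general product spaces as in~\cite{DRT}. Let $f$ be a $\{0,1\}$-valued function of finitely many independent variables. Suppose that an algorithm determines $f$ by querying them one at a time, and queries each with probability at most $\delta$. The algorithm may use independent extra randomness. Then $\Var f\le\delta\sum_i\P(f\ne f^{(i)})$, where $f^{(i)}$ is the value of $f$ after resampling the $i$th variable. The algorithm below is that of~\cite{DRT}.

\begin{lemma}\label{sharpLem}
Let $0<p<p'<1$ and $T>0$. At least one of the following holds:
\begin{align*}
\liminf_{L\to\infty}\P_{p'}^{T,-}\big(\text{a white path crosses }\Ann_L(o)\big)&=0,\\
\liminf_{L\to\infty}\P_{p}^{T,-}\big(\text{a black path crosses }\Ann_L(o)\big)&=0 .
\end{align*}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{rswProp} with parameters $p_1<p_2$ in $(p,p')$. Call a large integer $k$ black or white according to the alternative that holds for $L=8^k$. By the pigeonhole principle, one color has the following property: for infinitely many $n$, infinitely many blocks of $4n$ consecutive integers contain $2n$ integers of that color. Suppose this color is black. The other case is symmetric, since the background plays no role below.

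Fix such an $n$ and such a block, with black scales $L_1<\dots<L_{2n}=L$. Discard all leaves of diameter above $r=L_1/4$. The probability that this affects a given disk of radius $4L$ is at most
\[
CT(L/r)^2\int_{D>r}D^2\,d(\Q_++\Q_-).
\]
This tends to $0$ as the block moves to infinity with $n$ fixed. So we may assume that for all $q\ge p_2$, each $\Ann_{L_i}(x)$ contains a black circuit with $\P_q$-probability at least $c/2$. For fixed $x$, these $2n$ events are now independent.

Let $f$ be the indicator of a white crossing of $\Ann_L(o)$. Partition the plane into squares of side $r$, and regard the leaves with position in one square as one variable. To \emph{uncover} a square is to query all squares within distance $r$ of it. Choose $s$ uniformly in $[L,4L]$ and uncover the squares meeting $\partial B_s(o)$. Then keep uncovering any square whose closure is reached by a white path that starts on this circle and runs inside the annulus through the closures of uncovered squares. This determines $f$.

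Suppose the square with center $x$ is queried. Then either $\big||x|-s\big|\le4L_n$, or a white path crosses all of $\Ann_{L_1}(x),\dots,\Ann_{L_n}(x)$. So we may take $\delta=3\cdot8^{-n}+(1-c/2)^n$. The Poincar\'e inequality in each square and~\eqref{russo} give
\[
\Var_qf\le2\delta\int\E_q|\nabla_xf|\,\Lambda(dx)=-2\delta\frac d{dq}\E_qf,\qquad q\in[p_2,p'],
\]
where the integral is over $t\le T$ and $D\le r$. Since $\E_{p_2}f\le1-c/2$, integration yields
\[
\E_{p'}f\le(2/c)\exp\big(-(p'-p_2)/(2\delta)\big).
\]
Let the block move to infinity, and then let $n\to\infty$.
\end{proof}

\begin{theorem}\label{twoThm}
Let $\Q_+$ and $\Q_-$ be any two laws on leaves satisfying~\eqref{moment}. Then $p_c\in(0,1)$, black dominates for every $p>p_c$, and white dominates for every $p<p_c$.
\end{theorem}
\begin{proof}
Let $0<p<p''<p'<1$. Take $T$ from Lemma~\ref{timeLem} for the pair $(p,p'')$, and apply Lemma~\ref{sharpLem} to $(p'',p')$. Note that the probability that a leaf of diameter above $L$ meets $B_{4L}(o)$ by time $T$ tends to $0$ as $L\to\infty$.

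In the first case of Lemma~\ref{sharpLem}, Lemma~\ref{finLem} shows that black dominates under $\P^{T,-}_{p'}$, and hence under $\P_{p'}$. In the second case, Lemma~\ref{timeLem} shows that the probability of a black crossing also has lower limit $0$ under $\P_p^{T,+}$. By Lemma~\ref{finLem} with the colors exchanged, white dominates under $\P_p^{T,+}$, and hence under $\P_p$.

Thus, whenever $p<p'$, black dominates at $p'$ or white dominates at $p$. Domination is monotone in the parameter, and the two colors cannot dominate together. So there is a threshold above which black dominates and below which white does, and it equals $p_c$.

To see that $p_c<1$, take $L=R$. Choose $T$ such that for all $p\ge1/2$, the black leaves of diameter at most $R$ cover $B_{5L}(o)$ by time $T$ with probability at least $1-\eps_0/2$. For $p$ close to $1$, both hypotheses of Lemma~\ref{finLem} then hold for $\P_p^{T,-}$. In the same way, $p_c>0$.
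\end{proof}

\begin{theorem}\label{mainThm}
Let black and white leaves have a common law satisfying~\eqref{moment}. Then $\theta(p)>0$ if and only if $p>1/2$. For $p>1/2$ the unbounded black component is almost surely unique.
\end{theorem}
\begin{proof}
Black dominates at $p$ if and only if white dominates at $1-p$. So Theorem~\ref{twoThm} gives $p_c=1/2$ and uniqueness. Proposition~\ref{critProp} covers $p=1/2$.
\end{proof}

The same argument gives $p_c=1/2$ whenever an area-preserving linear map exchanges $\Q_+$ and $\Q_-$. An example is black triangles pointing up and white triangles pointing down, with a common law of sizes.

We now show that the power $D^2$ cannot be lowered, even for isotropic leaves.

\begin{proposition}\label{exProp}
Let $\varphi\ge0$ satisfy $\liminf_{r\to\infty}\varphi(r)/r^2=0$. There is a law on circular annuli, with finite mean area, finite mean perimeter and $\E\varphi(D)<\infty$, for which confetti percolation has $\theta(p)=0$ for all $p<1$.
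\end{proposition}
\begin{proof}
A leaf of type $k$ is an annulus of outer diameter $d_k$ and width $w_k=d_k/(10k^2)$. We require $d_1>1$, $d_{k+1}>100d_k$ and $\sum_k\varphi(d_k)/d_k^2<\infty$, and impose one more growth condition below. Give type $k$ the weight $d_k^{-2}$; normalizing the weights only rescales time. The mean area and perimeter are finite, so finitely many leaves meet a bounded set in finite time and the model is well defined.

Fix a small absolute constant $\tau\le\eps_0$. The expected number of black leaves of type at least $k$ that meet $B_{d_k}(o)$ by time $\tau$ is at most
\[
C\tau\sum_{j\ge k}(w_j+d_k)/d_j\le1/4 .
\]

Next consider only the black leaves of type less than $k$ that arrive by time $\tau$, on a white background. By monotonicity we may take $p=1$ here. Use~\eqref{rec} with the colors exchanged and $L_i=100^i$. We have $\pi_0=0$ and $a_i\le\tau$, so $\pi_i\le1/(2C_1)$ for all $i$. Moreover $\pi_{i+1}\le\pi_i/2$ once $L_i\ge d_{k-1}$. Take the largest $i$ with $20L_i\le w_k$. The probability that these leaves contain a black path of diameter at least $w_k/2$ meeting $B_{d_k}(o)$ is at most $Ck^4\pi_i$. We choose $d_k$ so large, given $d_{k-1}$, that this is at most $1/4$.

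Now let $p<1$. Independently of the black leaves, and with a positive probability not depending on $k$, a white leaf of type $k$ centered in $B_{d_k/10}(o)$ arrives by time $\tau$. If neither of the two events above occurs, duality gives a white circuit inside this leaf, and the circuit surrounds $B_{d_k/4}(o)$. So with positive probability every bounded set is surrounded by a white circuit. By ergodicity this probability is $1$.
\end{proof}

\begin{remark}\label{gapRem}
We expect Theorem~\ref{mainThm} to hold whenever $\E D^2<\infty$, but we have not proved this. Condition~\eqref{moment} is used only to apply Lemma~\ref{obsLem}; every other step needs just the second moment. A finite second moment does not imply linear growth of greedy paths~\cite{GGN}, so closing the gap seems to require a different argument.
\end{remark}

\section{Proof of Lemma~\ref{keyLem}}\label{flowSec}
All leaves in this section arrive by time $T$. Leaf $i$ has position $z_i$ and color $\sigma_i$, and $A_i$ now denotes the translated set. Let $x_0=(0,a)$, and let $U$ be the open disk of radius $L/2$ around $x_0$. The only side of $\mathcal R$ that meets $U$ is the one on the vertical axis.

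For a set $I$ of two or three leaves, let $Z_I$ be the corresponding set of positions from Lemma~\ref{nullLem}. It is non-empty, closed and null, and it is invariant under joint vertical translation. Define the \emph{gap}
\[
g_I=\inf\Big\{\max_{i\in I}|z_i-z_i'|:\ (z_i')_{i\in I}\in Z_I\Big\}.
\]
Any two leaves of $I$ are within distance $2g_I$ of each other.

A \emph{chain} from $i$ consists of leaves $i=i_0,\dots,i_m$, with $m\ge0$, and pairs or triples $I_k\supset\{i_{k-1},i_k\}$. Its length is $\sum_kg_{I_k}+\dist(A_{i_m},U^c)$. For a constant $c\in(0,1/100)$ chosen below, define the \emph{speed}
\[
u_i=\min\big\{cL,\ \text{infimum of the lengths of chains from }i\big\}.
\]
The speeds have three properties.
\begin{enumerate}
\item[(S1)] $0\le u_i\le\dist(A_i,U^c)$. In particular, $u_i=0$ unless $A_i\subset U$.
\item[(S2)] $|u_i-u_j|\le g_I$ whenever $i,j\in I$.
\item[(S3)] With the other leaves fixed, $u_i$ is a $1$-Lipschitz function of $z_i$. It is also $(n+1)$-Lipschitz in the positions of the $n$ leaves contained in $U$, for the norm $\max_j|z_j|$.
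\end{enumerate}
The first two are immediate. For (S3), note that a chain can be shortened until $i$ belongs to no $I_k$ with $k\ge2$, and $i_m\ne i$ unless $m=0$. Only one term of its length then depends on $z_i$. A chain can also be shortened until $i_0,\dots,i_{m-1}$ are distinct and contained in $U$, so that $m\le n$.

Let $G$ be the event that every leaf meeting $B_{L/4}(x_0)$ has speed $cL$.

\begin{lemma}\label{goodLem}
For every $\eps>0$ one can choose $c$ such that $\P(G)\ge1-\eps$ for all sufficiently large $L$, uniformly in $p$ and $a$.
\end{lemma}
\begin{proof}
Take $\eta$ from Lemma~\ref{obsLem}. Mark the large leaves, with $j_1$ so large that $\sum_{j>j_1}\eps_j^\alpha\le\eta/2$. Put $r_1=2^{j_1}$, and call a leaf \emph{small} if $D\le r_1$. For $\delta\in(0,1)$, put $v\in M_{j_1}$ if the square of $v$ contains the position of a member of a pair or triple $I$ of small leaves with $g_I<\delta$. This event depends only on leaves positioned at distance less than $5r_1$ from $v$, so we have a marking.

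The sets $Z_I$ are closed and null. By the Mecke formula and dominated convergence, $\P(v\in M_{j_1})\to0$ as $\delta\to0$, uniformly in $p$. The convergence is also uniform in $v$: the probability is invariant under vertical translation, and the axis affects only finitely many columns of $r_1\Z^2$. Fix $\delta$ with $\eps_{j_1}^\alpha\le\eta/2$.

If $G$ fails, there is a chain of length less than $cL$ from a leaf meeting $B_{L/4}(x_0)$. We turn it into a polygonal path by joining $z_{i_{k-1}}$ to $z_{i_k}$ for each $k$.

If $I_k$ consists of small leaves and $g_{I_k}\ge\delta$, we use a segment. Its length is at most $2r_1+2g_{I_k}\le(2r_1/\delta+2)g_{I_k}$.

Otherwise, the largest leaf of $I_k$ produces a mark $v\in M_j$, where $2^j$ is at least its diameter. All positions in $I_k$ are within $3\cdot2^j+2g_{I_k}$ of $v$. We pass through the obstacle of $v$, and spend length at most $4g_{I_k}$ outside it.

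At the two ends, we extend the path to $B_{L/4}(x_0)$ and to $U^c$. Each end leaf is small or lies in an obstacle. So the whole path has length at most $(2r_1/\delta+4)cL+2r_1$ outside the obstacles. For small $c$ and large $L$ this is at most $L/8$, and Lemma~\ref{obsLem} applies.
\end{proof}

Let $\Phi_hX$ be the configuration obtained by translating each leaf $i$ by $hu_ie_2$. The next statement is deterministic.

\begin{lemma}\label{flowLem}
For $0<h<1$ we have $H(\Phi_hX)\ge H(X)$. If $G$ occurs and $|H(X)-a|<L/10$, then $H(\Phi_hX)\ge H(X)+hcL$.
\end{lemma}
\begin{proof}
Put $A_i(t)=A_i+tu_ie_2$ for $t\in[0,h]$. Suppose that the positions of a pair or triple $I$ lie in $Z_I$ at some time $t$. Vertical invariance of $Z_I$ and (S2) give
\[
g_I\le t\max_{i,j\in I}|u_i-u_j|\le tg_I .
\]
So $g_I=0$, and all members of $I$ have the same speed. Hence, at every $(t,x)$, one of the following holds:
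\begin{enumerate}
\item[(a)] all leaves with $x\in\partial A_i(t)$, if there are any, have the same speed;
\item[(b)] exactly two boundaries pass through $x$, the contact is transversal, and $x$ lies in $U$ and off the axis.
\end{enumerate}
Here we used (S1): leaves of positive speed stay inside $U$.

We construct a smooth vector field $Y(t,x)$ such that
\begin{equation}\label{cone}
\sigma_i\big(Y(t,x)-u_ie_2\big)\in K(A_i(t),x)\cup\{0\}\qquad\text{whenever }x\in\partial A_i(t).
\end{equation}
Let $J=\{0\}\times[a-L/8,a+L/8]$ if $G$ occurs, and $J=\emptyset$ otherwise. Every leaf that meets $J$ during $[0,h]$ has speed $cL$.

To each $(t,x)$ we assign a vector. In case (a), take $ue_2$, where $u$ is the common speed. If no boundary passes through $x$, take $u=cL$ for $x\in J$ and $u=0$ otherwise. If (a) fails, transversality provides a vector $e$ such that $\sigma_ie$ is inward for both leaves, and we take a large multiple of $e$. In each case the chosen constant vector satisfies~\eqref{cone} in a neighborhood of $(t,x)$. Shrink this neighborhood so that it avoids each of the closed sets $J$, $U^c$ and the axis that does not contain $x$.

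Now combine these vectors by a smooth partition of unity. Condition~\eqref{cone} is convex, so the resulting field $Y$ satisfies it. The field vanishes outside $U$, is a non-negative multiple of $e_2$ on the axis, and equals $cLe_2$ on $J$.

Nagumo's theorem~\cite{Na} says that a closed set is forward invariant under a smooth field that lies in its contingent cone at every boundary point. Inward vectors and $0$ lie in that cone. Apply this in the frame moving with leaf $i$, forward in time if the leaf is black and backward if it is white. We find that under the flow of $Y$, a point inside a black leaf stays inside it, and a point outside a white leaf stays outside it.

The time-$h$ map is thus a homeomorphism that sends the black set of $X$ into that of $\Phi_hX$, for either background. It preserves $\mathcal R$ and fixes its left side. It moves no point of the axis downward. On $G$, it moves each $(0,y)$ with $|y-a|<L/10$ up by $hcL$. Both claims follow.
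\end{proof}

It remains to compute the cost of the deformation. Let $w<1/10$. Let $\psi$ equal $0$ below $a-wL$, equal $1$ above $a+wL$, and be linear in between. Put
\[
f=\psi(H),\qquad W=G\cap\{|H-a|<wL\},\qquad\Delta=\sum_i\partial_iu_i,
\]
where $\partial_i$ is the derivative in the vertical coordinate of $z_i$. By Lemma~\ref{flowLem}, $f(\Phi_hX)\ge\psi(H+hcL1_W)$.

Condition on the leaves not contained in $U$, and on the number $n$, shapes, arrival times and colors of the others. Their positions are then uniformly distributed on a bounded open set $O\subset\R^{2n}$. By (S1) and (S3), for $h<1/(n+1)$ the map $\Phi_h$ is a Lipschitz injection of $O$ into itself. Its Jacobian is $1+h\Delta+O_n(h^2)$ almost everywhere. Since $f\ge0$, the change of variables formula gives, for small $h$,
\[
\int_Of\ \ge\ \int_{\Phi_h(O)}f\ \ge\ \int_O\psi(H+hcL1_W)\big(1+h\Delta+O_n(h^2)\big).
\]
Subtract $\int_Of$, divide by $h$ and let $h\downarrow0$. Since $|\Delta|\le n$, we may then remove the conditioning. This gives
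\begin{equation}\label{ward}
\frac c{2w}\,\P_p(W)\le-\E_p[f\Delta].
\end{equation}

Let $u(x,X)$ be the speed of the leaf $x$ in $X\cup\{x\}$, and let $\partial u(x,X)$ be its derivative in the vertical position of $x$. By (S1) and (S3), $u(x,X)$ is compactly supported and $1$-Lipschitz in the position of $x$. Write $\lambda_p\le\Lambda$ for the intensity of the truncated process. Then $|\partial u|\le1$ and $\int\partial u(x,X)\,\lambda_p(dx)=0$. By the Mecke formula,
\[
\E_p[f\Delta]=\int\E_p\big[f(X\cup\{x\})\,\partial u(x,X)\big]\lambda_p(dx)=\int\E_p\big[\nabla_xf\;\partial u(x,X)\big]\lambda_p(dx).
\]
The function $f$ is increasing, so~\eqref{russo} and~\eqref{ward} yield
\[
\P_p(W)\le\frac{2w}c\,\frac d{dp}\E_pf .
\]
Finally, choose $c$ from Lemma~\ref{goodLem} with $\eps/2$ in place of $\eps$, and integrate over $p$. Since $0\le f\le1$,
\[
\int_0^1\P_p\big(|H-a|<wL\big)\,dp\le\frac\eps2+\frac{2w}c .
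\]
Any $w<\min\{c\eps/4,1/10\}$ proves Lemma~\ref{keyLem}.\qed

\end{document}
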